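\documentclass[12pt]{amsart}
\usepackage{amssymb}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[teo]{Definition}

\def\<{\langle}
\def\>{\rangle}
\def\e{\varepsilon}
\def\f{\varphi}
\def\A{{\mathcal A}}
\def\M{{\mathcal M}}
\def\cN{{\mathcal N}}

\begin{document}

\title[A short proof of Troitsky's criterion]
{A short proof of Troitsky's compactness criterion for Hilbert $C^*$-modules}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Troitsky proved that an adjointable operator into a countably generated
Hilbert $C^*$-module over $\A$ is $\A$-compact if and only if the image of
the unit ball is totally bounded in a certain uniform structure. We give a
short direct proof, which needs no stabilization theorem, frames or direct
sum decompositions. Its main step is an analogue of Dini's theorem: an
increasing sequence of positive contractions that converges pointwise does
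so uniformly on totally bounded subsets of the unit ball.
\end{abstract}

\maketitle

\section*{Introduction}

An operator on a Hilbert space is a norm limit of finite rank operators
exactly when it takes the unit ball to a totally bounded set. For Hilbert
modules over a $C^*$-algebra $\A$ this fails if total boundedness refers to
the norm. Following a partial result of D.~Ke\v{c}ki\'c and Z.~Lazovi\'c
\cite{KL18}, E.~Troitsky \cite{Tro} found a uniform structure which restores
the equivalence for adjointable operators $F:\M\to\cN$ with $\cN$ countably
generated (Theorem \ref{teo:main} below). His proof treats submodules of
$\A$ first, and then passes through finite direct sums, the standard module
$\ell_2(\A)$ and the Kasparov stabilization theorem.

Later, E.~Troitsky and D.~Fufaev \cite{TF20} showed that total boundedness
is necessary for every $\cN$, and sufficient when $\cN$ has a standard
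frame. It is not sufficient in general \cite{Fuf22}. Versions for subsets
were obtained in \cite{KL24,FT26}, and these papers contain the simplest
proofs of sufficiency known to us. They have three parts: a gliding hump
argument with the coordinate projections of $\ell_2(\A)$; an embedding of
$\cN$ in a standard module as a direct summand, by stabilization or by a
frame; and a comparison of the uniform structures of a direct sum and its
summands. A direct proof of necessity, by estimating tails of series, is
given in \cite[\S3]{Fuf26}.

Our proof of sufficiency drops the second and third parts altogether. The
gliding hump needs neither projections nor orthogonality: it works in $\cN$
itself for any pointwise convergent increasing sequence of positive
contractions (Lemma \ref{lem:dini}). A suitable sequence is given by an
explicit formula. For necessity, we write each pseudo-metric as
$\|Lx-Ly\|$, where $L$ is a linear map to a Banach space. Since ordinary
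compact operators form a closed subspace, only a single elementary operator
has to be considered. We use nothing beyond the textbook facts listed in
Section \ref{sec:prelim}.

The argument owes three ideas to earlier work. Differences of an approximate
unit serve as an admissible system in \cite[\S3]{Tro}, for submodules of
$\A$. Admissible systems are cut out of the vectors that violate uniform
convergence in \cite[\S3.1]{KL24} and \cite[Lemma 3.4]{FT26}, for
$\ell_2(\A)$. Lemma \ref{lem:dini} combines these two devices in the algebra
of operators on $\cN$. The truncation to finitely many scalar coordinates in
Section \ref{sec:elem} also goes back to \cite[\S3]{Tro}, and is used in
\cite{Fuf26}.

\medskip
Section \ref{sec:prelim} collects the standard facts, and Section
\ref{sec:def} describes the uniform structure and states the theorem.
Section \ref{sec:elem} deals with elementary operators. In Section
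\ref{sec:gen} we complete the proof. We then add a complement, not needed
for that proof, in which $\cN$ is arbitrary.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\A$ is a non-zero $C^*$-algebra, possibly without unit. We need
two facts about states \cite[Theorems 3.3.2 and 3.3.6]{Murphy}. First, every
state $\f$ satisfies
\begin{equation}\label{eq:state}
\f(a^*)=\overline{\f(a)},\qquad |\f(a)|^2\le \f(a^*a)\qquad (a\in\A).
\end{equation}
Second, for each $a\ge0$ some state has $\f(a)=\|a\|$.

The letters $\M$, $\cN$ stand for right Hilbert $\A$-modules, with inner
products linear in the second variable. A module is \emph{countably
generated} if the $\A$-linear combinations of some countable subset are
dense in it. The Cauchy--Schwarz inequality \cite[Proposition 1.1]{Lance}
reads
\begin{equation}\label{eq:cs}
\<x,y\>\<y,x\>\le\|y\|^2\<x,x\>.
\end{equation}
The adjointable operators on $\cN$ form a unital $C^*$-algebra, in which
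$T\ge0$ if and only if $\<x,Tx\>\ge0$ for all $x$ \cite[Lemma 4.1]{Lance}.

For $x\in\cN$ and $y\in\M$, the \emph{elementary} operator
$\theta_{x,y}:\M\to\cN$ is given by $\theta_{x,y}(z)=x\<y,z\>$. The
\emph{$\A$-compact} operators are the norm limits of finite sums of
elementary ones. For adjointable $S$, $T$ we have
$S\theta_{x,y}T=\theta_{Sx,T^*y}$, so $\A$-compactness is preserved under
composition with adjointable operators on either side. Also
$\theta_{x,x}\ge0$ and $\|\theta_{x,x}\|=\|x\|^2$ (for the lower bound, note
that $\|\theta_{x,x}(x)\|=\|x\|^3$).

The next lemma is well known (cf.\ \cite[Proposition 6.7]{Lance}). We prove
it for completeness.

\begin{lem}\label{lem:unit}
Let $\cN^0$ be the closed submodule generated by $g_1,g_2,\ldots\in\cN$.
There are $\A$-compact operators $0\le u_1\le u_2\le\dots\le1$ on $\cN$ such
that $u_nx\to x$ for all $x\in\cN^0$.
\end{lem}

\begin{proof}
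Rescale the generators so that $\sum_j\|g_j\|^2\le1$, and put
$$
h=\sum_j\theta_{g_j,g_j},\qquad u_n=1-(1-h)^n .
$$
Then $h$ is $\A$-compact and $0\le h\le1$. So the $u_n$ are $\A$-compact,
increase, and lie between $0$ and $1$. For $v=(1-h)^ng_j=g_j-u_ng_j$ we have
$\theta_{v,v}=(1-h)^n\theta_{g_j,g_j}(1-h)^n\le h(1-h)^{2n}$, whence
$$
\|v\|^2\le\max_{0\le t\le1}t(1-t)^{2n}\le\frac1{2n+1}.
$$
Thus $u_ng_j\to g_j$. Since $\|u_n\|\le1$, the vectors $x$ with $u_nx\to x$
form a closed submodule, which therefore contains $\cN^0$.
\end{proof}

\section{The uniform structure and the main theorem}\label{sec:def}

The following definitions are those of \cite{Tro}, taken relative to the
whole module $\cN$.

\begin{dfn}
A sequence $X=(x_i)_{i\ge1}$ in $\cN$ is \emph{admissible} if, for every
$x\in\cN$, the series $\sum_i\<x,x_i\>\<x_i,x\>$ converges in norm and its
partial sums do not exceed $\<x,x\>$. (Finite systems are padded with
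zeros.) Given such an $X$ and a sequence of states $\Phi=(\f_k)_{k\ge1}$,
put
$$
d_{X,\Phi}(x,y)^2=\sup_k\sum_{i\ge k}|\f_k(\<x-y,x_i\>)|^2 .
$$
\end{dfn}

\begin{dfn}
A set $Y\subset\cN$ is \emph{$(\cN,\cN)$-totally bounded} if, for all such
$X$, $\Phi$ and all $\e>0$, it is covered by finitely many open
$d_{X,\Phi}$-balls of radius $\e$ with centres in $Y$.
\end{dfn}

Clearly this property is preserved when $Y$ is multiplied by a scalar.

\begin{teo}[Main Theorem, \cite{Tro}]\label{teo:main}
Let $\cN$ be countably generated, let $B$ be the unit ball of $\M$, and let
$F:\M\to\cN$ be adjointable. Then $F$ is $\A$-compact if and only if $F(B)$
is $(\cN,\cN)$-totally bounded.
\end{teo}

\section{The case of an elementary operator}\label{sec:elem}

Let $E$ be the Banach space of complex arrays $c=(c_{ki})_{1\le k\le i}$ for
which $\|c\|^2=\sup_k\sum_{i\ge k}|c_{ki}|^2$ is finite. It is an
$\ell_\infty$-sum of copies of $\ell_2$.

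\begin{lem}\label{lem:elem}
For every admissible $X$ and every sequence of states $\Phi$ there is a
linear contraction $L:\cN\to E$ such that
\begin{enumerate}
\item[\rm 1)] $d_{X,\Phi}(x,y)=\|Lx-Ly\|$ for all $x,y\in\cN$;
\item[\rm 2)] for all $x\in\cN$ and $y\in\M$, the map
$L\theta_{x,y}:\M\to E$ is a compact operator of Banach spaces.
\end{enumerate}
\end{lem}

\begin{proof}
Put $Lx=\bigl(\f_k(\<x_i,x\>)\bigr)_{1\le k\le i}$. Let $L_nx$ be the same
array with the entries having $i>n$ replaced by zeros. Each $L_n$ is bounded
and has finite rank. By (\ref{eq:state}),
$$
\|(L-L_n)x\|^2\le\|t_n(x)\|,\qquad\text{where}\quad
t_n(x)=\sum_{i>n}\<x,x_i\>\<x_i,x\>.
$$
For $n=0$ this shows that $L$ is a contraction into $E$, and 1) holds
because $|\f_k(a^*)|=|\f_k(a)|$. Since $t_n(xa)=a^*t_n(x)a$, taking
$a=\<y,z\>$ with $\|z\|\le1$ gives
$$
\|(L-L_n)\theta_{x,y}\|^2\le\|y\|^2\,\|t_n(x)\|\longrightarrow0 .
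$$
So $L\theta_{x,y}$ is a norm limit of finite rank operators.
\end{proof}

\section{The general case}\label{sec:gen}

Here is the analogue of Dini's theorem. It holds in any module $\cN$.

\begin{lem}\label{lem:dini}
Let $0\le u_1\le u_2\le\dots\le1$ be adjointable operators on $\cN$ such
that $(u_nx)$ converges for every $x\in\cN$. Then the convergence is uniform
on every $(\cN,\cN)$-totally bounded subset $Y$ of the unit ball of $\cN$.
\end{lem}

\begin{proof}
Otherwise $(u_n)$ is not uniformly Cauchy on $Y$. So there are $\delta>0$,
indices $m_1<n_1<m_2<n_2<\cdots$ and points $y_k\in Y$ with
$$
\|r_ky_k\|^2\ge\delta,\qquad\text{where}\quad r_k=u_{n_k}-u_{m_k}.
$$
Put $x_k=r_k^2y_k$, so that $\<x,x_k\>=\<r_kx,r_ky_k\>$ for all $x\in\cN$.
As $0\le r_k\le1$, we have $\|r_ky_k\|\le1$ and $r_k^2\le r_k$. Hence
(\ref{eq:cs}) and the monotonicity of $(u_n)$ give
$$
\sum_{k=p}^q\<x,x_k\>\<x_k,x\>\le\sum_{k=p}^q\<r_kx,r_kx\>
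\le\sum_{k=p}^q\<x,r_kx\>\le\<x,(u_{n_q}-u_{m_p})x\>.
$$
The right-hand side is at most $\<x,x\>$, and tends to $0$ in norm as
$p,q\to\infty$. Thus $X=(x_k)$ is admissible.

The element $\<y_k,x_k\>=\<r_ky_k,r_ky_k\>$ is positive and has norm at
least $\delta$. Choose a state $\f_k$ with $\f_k(\<y_k,x_k\>)\ge\delta$, and
let $\Phi=(\f_k)$. For every fixed $y\in\cN$,
$$
d_{X,\Phi}(y_k,y)\ge|\f_k(\<y_k-y,x_k\>)|\ge\delta-\|r_ky\|,
$$
and $r_ky\to0$ because $(u_ny)$ converges. So a $d_{X,\Phi}$-ball of radius
$\delta/2$ contains $y_k$ for only finitely many $k$. Finitely many such
balls cannot cover $Y$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{teo:main}]
Let $F$ be $\A$-compact. Fix $X$ and $\Phi$, and take $L$ from Lemma
\ref{lem:elem}. Then $LF$ is a norm limit of finite sums of the compact
operators $L\theta_{x,y}$, so it is compact. Hence $L(F(B))$ is totally
bounded in the norm of $E$. By item 1) of that lemma, $F(B)$ is totally
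bounded for $d_{X,\Phi}$.

Conversely, let $F(B)$ be $(\cN,\cN)$-totally bounded. We may assume that
$\|F\|\le1$. Take $u_n$ from Lemma \ref{lem:unit} with $\cN^0=\cN$. By Lemma
\ref{lem:dini},
$$
\|F-u_nF\|=\sup_{y\in F(B)}\|y-u_ny\|\longrightarrow0 .
$$
Each $u_nF$ is $\A$-compact because $F$ is adjointable. Hence $F$ is
$\A$-compact.
\end{proof}

The same lemmas show that the countability assumption can be moved from the
module to the operator. We have not met the resulting statement in the
literature. It applies, in particular, when $\M$ rather than $\cN$ is
countably generated.

\begin{teo}
Let $\M$ and $\cN$ be arbitrary. An adjointable operator $F:\M\to\cN$ is
$\A$-compact if and only if $F(B)$ is $(\cN,\cN)$-totally bounded and
$F(\M)$ lies in a countably generated closed submodule $\cN^0\subset\cN$.
\end{teo}

\begin{proof}
Let $F$ be $\A$-compact. The first half of the preceding proof made no
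assumption on $\cN$, so $F(B)$ is totally bounded. Write $F$ as the limit of
a sequence of finite sums of operators $\theta_{x,y}$. The countably many
vectors $x$ that occur generate a suitable $\cN^0$.

Conversely, assume that $\|F\|\le1$, put $T=FF^*$, and take $u_n$ from Lemma
\ref{lem:unit} for $\cN^0$. The $\A$-compact operators $Tu_nT$ increase and
lie between $0$ and $1$. They converge to $T^2$ pointwise on all of $\cN$,
since $T(\cN)\subset\cN^0$. By Lemma \ref{lem:dini}, $Tu_nTF\to T^2F$ in
norm, so $T^2F$ is $\A$-compact. The polynomial $1-(1-t^2)^n$ is divisible
by $t^2$, so $F_n=F-(1-T^2)^nF$ is $\A$-compact too. Finally,
$$
\|F-F_n\|^2=\|(1-T^2)^nFF^*(1-T^2)^n\|
\le\max_{0\le t\le1}t(1-t^2)^{2n}\longrightarrow0 ,
$$
and $F$ is $\A$-compact.
\end{proof}

\end{document}
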